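# Complete conversion between inter- and intra-well modes of interaction quenched bosons in deep vibrating lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** The resonant coupling between inter- and intra-well modes of repulsive bosons in a finite vibrating optical lattice is solved in the limit of a deep lattice and weak driving. All bands are retained, and the interaction may be comparable to the band gap. It is proved that an isolated $\ell$-photon resonance converts one mode completely into the other, and its Rabi frequency is derived. For any $N\ge3$ atoms and any odd number $m\ge3$ of wells, the driving frequency can move a resonance between a tunneling mode and a local dipole mode to every post-quench coupling outside a countable set. For four bosons in a triple well the same is shown for the outer-well breathing mode. Each bond has one dark frequency, independent of the interaction, at which the leading coupling vanishes.

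## I. Introduction

Periodic driving and interaction quenches are standard ways of exciting atoms in optical lattices [1,2]. They act on two kinds of motion. Inter-well modes change the site occupations, whereas intra-well modes, such as local dipole and breathing oscillations, involve excited bands. A controlled exchange between the two turns a pattern of occupations into a chosen orbital excitation.

Interactions alone can bring tunneling into resonance with an excited band [3,4]. Mistakidis and Schmelcher [5] combined a quench with a vibration of the lattice. Simulating four bosons in a triple well, they found five resonances between inter- and intra-well modes as the quench amplitude varied, and saw that the driving frequency shifts them. These resonances were identified as crossings of spectral branches. No law was obtained for their positions, their strengths or the population exchanged.

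Related work includes photon-assisted tunneling of interacting bosons [6,7], multiphoton interband transitions [8,9] and numerical calculations of multi-orbital hopping [10,11]. We know of no treatment that follows the driven interacting continuum system over a tunneling time with controlled errors.

Here we give such a treatment for the model of Ref. [5]. Theorem 1 proves complete conversion at an isolated resonance of any photon order and gives its rate. Theorem 2 proves isolation for explicit families with arbitrary particle number. Together they determine where these resonances lie and how far they can be tuned.

Three ideas are borrowed. Expressing many-body tunneling through overlap functions goes back to Bardeen [12], and Rontani [13] applied it to two trapped atoms. Integrating a drive along the imaginary-time trajectory is due to Ivlev and Mel'nikov [14]. The reduction to a finite matrix follows Helffer and Sjöstrand [15].

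Section II introduces the model and Sec. III states the results. Section IV derives the resonant dynamics and Sec. V concludes. Appendix A treats the overlap functions, Appendix B the level shifts, and Appendix C proves Theorem 2.

## II. Setup and analysis tools

### A. Setup and Hamiltonian

The lattice has depth $V_0=sE_R$, where $E_R$ is the recoil energy. We use the oscillator units of one well, so the energy unit is $2\sqrt s\,E_R$ and the lattice spacing is $d=\pi s^{1/4}$. After the quench,

$$
H(t)=\sum_{i=1}^N\Big[-\tfrac12\partial_i^2+V\big((1+\delta\sin\omega t)x_i\big)\Big]+g\sum_{i<j}\delta(x_i-x_j),\qquad V(x)=\frac{d^2}{2\pi^2}\sin^2\frac{\pi x}{d}. \tag{1}
$$

An odd number $m$ of wells, centered at $x=qd$ with $|q|\le(m-1)/2$, is enclosed by hard walls at $\pm md/2$. The driving frequency is $\omega_D=|\omega|$. The sign of $\omega$ only fixes the phase of the drive, and we use it to distinguish absorption from emission. The propagator is $U(t)$.

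With $y=x-qd$, the barrier is described by

$$
p=\sqrt{2V},\qquad \phi(y)=\frac S2\Big(1-\cos\frac{\pi y}{d}\Big),\qquad \tau=\ln\tan\frac{\pi y}{2d},\qquad S=2\sqrt s .
$$

For $0<y<d$ one has $\phi'=p$, $\tau'=1/p$ and $\phi(y)+\phi(d-y)=S$.

All asymptotic statements refer to $s\to\infty$ at fixed $N$ and $m$, with

$$
\delta=e^{-\alpha S}
$$

for a fixed $\alpha>0$ that may be arbitrarily small. The parameters $g$ and $\omega$ tend to limits with $g>0$ and $0<|\omega|<1$.

### B. Number states and their dressing

Let $H_q$ be the undriven Hamiltonian restricted to the part of the box with $|y|<4d/5$, with Dirichlet conditions. We call its eigenstates *local states*. Their energies converge to those of harmonically trapped bosons, which we call the limiting energies. If $E_n(g)$ is the limiting ground energy of $n$ atoms, then

$$
\nu_n(g)=E_n-E_{n-1}-\tfrac12
$$

runs continuously from $0$ at $g=0$ to $n-1$ at $g=\infty$ [16].

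A *number state* is a symmetrized product of one local state for each well. Each coordinate carries a smooth cutoff $\chi$, equal to one for $|y|\le2d/3$ and to zero for $|y|\ge3d/4$. A *hop* moves one atom to a neighboring well. It may change the local states of these two wells, but of no other.

A local state is *regular* if its limiting level $E$ is simple and no $E+j\omega$ with integer $j\ne0$ is a limiting level of the same number of atoms. Floquet perturbation theory in $\delta$ is then well defined at every order. Stopping at a fixed order $L\ge3/\alpha$ gives a periodic *dressed state* $\Psi(t)$ and a quasi-energy $\varepsilon$. For a number state $c$ with regular factors, $\varepsilon_c$ is the sum of these quasi-energies and $E_c$ is the limiting energy.

### C. Overlap functions

For local states $\Psi$ of $n$ atoms and $\Phi$ of $n-1$ atoms, define

$$
f(x)=\sqrt n\int\Phi^*(\mathbf x')\,\Psi(x,\mathbf x')\,d\mathbf x',\qquad \mu=E(\Psi)-E(\Phi). \tag{2}
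$$

Appendix A shows that in the harmonic limit $f=[A+o(1)]\,|y|^{\mu-1/2}e^{-y^2/2}$ at large $|y|$. The *tail coefficient* $A$, taken on the side facing the barrier to be crossed, depends only on the trapped few-body problem.

## III. Mode coupling in the driven lattice

Let $b$ arise from $a$ by a hop from well $q$ to well $q+1$. The opposite direction follows by reflection. Each of the two wells has a pair of local states, one in $a$ and one in $b$. Through Eq. (2) these pairs define $\mu_L,A_L$ and $\mu_R,A_R$. For $\ell\ge1$ put

$$
\Omega_\ell=\frac{2|A_LA_R|}{\ell!}\,(16s)^{(\mu_L+\mu_R)/4}\,e^{-2\sqrt s}\,\Big|\frac{\delta\sqrt s\,F_q(\omega)}{2}\Big|^{\ell}, \tag{3}
$$

$$
F_q(\omega)=\frac{\pi\omega}{\sin(\pi\omega/2)}\Big[\pi q\tan\frac{\pi\omega}{2}+\psi\Big(\frac{1+\omega}{2}\Big)-\psi\Big(\frac12\Big)-1\Big], \tag{4}
$$

where $\psi$ is the digamma function. The resonance condition is

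$$
\varepsilon_b-\varepsilon_a=\ell\omega. \tag{5}
$$

We call the resonance *isolated* if two conditions hold.

**(A)** Let $c$ be any number state whose occupations are at most one hop from those of $a$ or $b$, and let $E_c\in E_a+\omega\mathbb Z$ in the limit. Then its local states are regular, and $E_c=E_a$ or $E_c=E_b$. We write $\bar\varepsilon_c=\varepsilon_c$ or $\bar\varepsilon_c=\varepsilon_c-\ell\omega$ accordingly.

**(B)** If such a state $c\ne a,b$ arises from $a$ or $b$ by a hop, then $|\bar\varepsilon_c-\varepsilon_a|\ge\delta^3$ for large $s$.

**Theorem 1.** *Suppose that Eq. (5) holds, the resonance is isolated, $0<\alpha<1/(4\ell)$, and $A_LA_RF_q(\omega)\neq0$ in the limit. Then for every fixed $C$, uniformly in $0\le t\le C/\Omega_\ell$,*

$$
|\langle b|U(t)|a\rangle|^2=\sin^2\frac{\Omega_\ell t}{2}+o(1),\qquad |\langle a|U(t)|a\rangle|^2=\cos^2\frac{\Omega_\ell t}{2}+o(1). \tag{6}
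$$

*The same holds with $a$ and $b$ interchanged.*

The conversion is therefore complete at $t=\pi/\Omega_\ell$. Suppose instead that the occupations of $a$ are prepared before the quench, with every well in its ground state, and that $a$ also consists of ground states. Positivity of ground states gives the initial state a weight $Z>0$ on $a$. The population of $b$ is then $Z\sin^2(\Omega_\ell t/2)+o(1)$.

The factor $F_q$ depends neither on the interaction nor on the modes. For $q\ge0$ the bracket in Eq. (4) is strictly increasing. It equals $-1$ at $\omega=0$ and is positive near $\omega=1$, so it has exactly one zero. At this dark frequency the leading coupling vanishes for every photon order. For a hop out of the central well it solves $\psi(\frac{1+\omega}2)=1+\psi(\frac12)$, which gives $\omega\approx0.60$.

We now give families for which isolation can be proved. In $a$, let every well be in its ground state, let the last well be empty, and let its neighbor hold $n\ge2$ atoms. In $b$, one of these $n$ atoms has moved to the $k$th excited level of the last well. Two cases are considered.

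**(i) Dipole mode.** Here $k=1$, and on every other bond the occupations differ by at most $n-1$, both in $a$ and in $b$. An example for any $N\ge3$ and $m\geq3$ is $a=|0,\dots,0,1,N-1,0\rangle$.

**(ii) Breathing mode.** Here $k=2$, $N=4$, $m=3$, and $a=|1,3,0\rangle$ or $|2,2,0\rangle$.

The two states in (ii) belong to the triple and double-pair tunneling modes of Ref. [5]. Both also qualify under (i). In all cases $|A_R|=2^{k/2}\pi^{-1/4}/\sqrt{k!}$, and the limit of Eq. (5) is

$$
\nu_n(g)=k-\ell\omega. \tag{7}
$$

**Theorem 2.** *In cases (i) and (ii) there is a countable set of couplings with the following property. Let the limiting $g$ lie outside this set, let $\ell>|k-\nu_n(g)|$ and $0<\alpha<1/(4\ell)$, and let Eq. (5) hold. Then the resonance is isolated and $A_LA_RF_q(\omega)\ne0$, so that Eq. (6) applies.*

### A. Case I: Tuning the frequency at a given quench amplitude

Near a nonexceptional solution of Eq. (7), the function $\varepsilon_b-\varepsilon_a-\ell\omega$ is continuous in $(g,\omega)$ and converges uniformly to $k-\nu_n(g)-\ell\omega$. The limit changes sign as $\omega$ varies, so Eq. (5) has a solution

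$$
\omega=\frac{k-\nu_n(g)}{\ell}+o(1).
$$

Thus every post-quench coupling outside a countable set can be made resonant, at every order $\ell>|k-\nu_n(g)|$, with complete conversion.

### B. Case II: Varying the quench amplitude at a given frequency

Fix $\omega_D\in(0,1)$. Whenever $k\mp\ell\omega_D$ lies in $(0,n-1)$, the analytic function $\nu_n$ crosses this value. Equation (5) then has a solution $g$ that converges to the crossing. Only countably many frequencies lead to an exceptional coupling.

For all other irrational $\omega_D$, and $\alpha$ small enough, each configuration of type (i) therefore has at least

$$
\lfloor1/\omega_D\rfloor+\lfloor(n-2)/\omega_D\rfloor
$$

resonances with complete conversion. For four bosons in a triple well, cases (i) and (ii) together give at least $2\lfloor1/\omega_D\rfloor+2\lfloor2/\omega_D\rfloor$. This number is never below six and is unbounded as $\omega_D\to0$.

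For $n=2$ the result is fully explicit. With $\nu=k-\ell\omega\in(0,1)$, the limiting position of the resonance and the tail coefficient are

$$
g=-2\sqrt2\,\frac{\Gamma\big(\frac{1-\nu}2\big)}{\Gamma\big(-\frac\nu2\big)},\qquad A_L^2=\frac{4\,\Gamma(-\nu)}{\sqrt\pi\,\big[\psi\big(\frac{1-\nu}2\big)-\psi\big(-\frac\nu2\big)\big]}. \tag{8}
$$

## IV. Derivation of the resonant dynamics

This section proves Theorem 1. We fix $\eta>0$, small in terms of $\alpha$ and $\ell$. Constants $C$ do not depend on $s$.

### A. Localization of the dressed states

Put $\Theta=(1-\eta)\sum_i\phi(y_i)$. Since the interaction is nonnegative, integration by parts gives

$$
\operatorname{Re}\langle e^{2\Theta}u,(H_q-E)u\rangle\ge\tfrac12\|\nabla(e^\Theta u)\|^2+\Big\langle e^\Theta u,\Big[(2\eta-\eta^2)\sum_iV(y_i)-E\Big]e^\Theta u\Big\rangle .
$$

On the local interval $V$ is bounded above and below by multiples of $y^2$. For bounded $E$ we obtain the Agmon estimate [17]

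$$
\|e^\Theta\nabla u\|+\|(1+|\mathbf y|)e^\Theta u\|\le C\big(\|u\|+\|e^\Theta(H_q-E)u\|\big). \tag{9}
$$

The driven potential has the expansion $\sum_j(\delta\sin\omega t)^jw_j$ with $w_j=x^jV^{(j)}/j!$. Here $|w_1|\le Cd|y|$, and $|w_j|\le Cd^2$ for all $j$.

Each step of perturbation theory applies a resolvent of $H_q$, reduced for the zeroth harmonic, which is uniformly bounded by regularity. By induction, the coefficient of $\delta^j$ in a dressed state contains harmonics of order at most $j$. Its weighted norm, the left side of Eq. (9), is $O(d^j)$. The dressed state solves its Floquet equation up to $O(e^{-2S})$.

The overlap $\beta(t)$ of two dressed states of one well obeys $i\dot\beta=(\varepsilon-\varepsilon')\beta+O(e^{-2S})$. Periodicity and regularity therefore make these states orthonormal at every time, to the same accuracy.

### B. Reduction to two states

Let $\mathcal K$ be $H(t)-i\partial_t$ acting on periodic functions with the time-averaged scalar product [18], compressed to the harmonics $|j|\le\Lambda=mL+\ell$. The drive has norm $O(\delta d^2)\to0$.

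By the harmonic approximation [19], the eigenvalues of $\mathcal K$ converge, with multiplicity, to the numbers $E_c-j\omega$. The localization argument of Ref. [19] applies because the interaction between different wells is nonnegative. Let $P$ project on the eigenvalues that converge to $E_a$. A fixed gap separates them from the rest.

We choose one trial vector $u_c$, with quasi-energy $\bar\varepsilon_c$, for each of these eigenvalues. For the occupations covered by (A) we take the product of dressed states, multiplied by $e^{-i\ell\omega t}$ if $E_c=E_b$. For all other occupations we take orthonormal eigenvectors of the compressed operator with the wells decoupled. These also obey Eq. (9), since the drive is small and commutes with $e^\Theta$. All trial vectors are cut off and symmetrized.

Up to $O(e^{-2S})$, the residual $r_c=(\mathcal K-\bar\varepsilon_c)u_c$ consists of commutators with the cutoffs and of contact terms between atoms of different wells. We have $\phi(2d/3)=3S/4$, and two atoms from neighboring wells can meet only at total action $S$. Equation (9) and the trace inequality thus give

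$$
\|r_c\|_{H^{-1}}=O(e^{-3(1-\eta)S/4}),\qquad\langle u_{c'},u_c\rangle=\delta_{c'c}+O(e^{-(1-\eta)S}). \tag{10}
$$

Now expand $T_{c'c}=\langle u_{c'},r_c\rangle$ over the assignments of atoms to wells in its two factors. Each atom assigned differently contributes a factor $e^{-(1-\eta)S}$. Three kinds of terms are $O(e^{-5S/4})$.

1. In a contact term the meeting point is at least $d/4$ from every well center. The total action is therefore at least $S+2\phi(d/4)>1.29\,S$.
2. If the cutoff commutator acts on an atom with the same assignment in both factors, the action is at least $3S/2$.
3. If two atoms are assigned differently, the action is at least $2S$.

In the remaining terms a single atom changes wells, and the commutator acts on that atom. Hence $T_{c'c}=O(e^{-(1-\eta)S})$ in all cases. By the orthonormality of the dressed states in the other wells, $T_{c'a}=O(e^{-5S/4})$ unless $c'$ arises from $a$ by a hop. The same holds for $b$.

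The gap gives $\|(1-P)u_c\|_{H^1}\le C\|r_c\|_{H^{-1}}$. Together with Eq. (10), this shows that the $Pu_c$ form a nearly orthonormal basis of the range of $P$, and that

$$
(\mathcal K-\bar\varepsilon_c)Pu_c=\sum_{c'}T_{c'c}\,Pu_{c'}+O(e^{-5S/4}). \tag{11}
$$

Define

$$
v_a=Pu_a+\sum_c\frac{T_{ca}}{\varepsilon_a-\bar\varepsilon_c}\,Pu_c ,
$$

where the sum covers the trial states $c\ne b$ reached from $a$ by a hop. Define $v_b$ likewise. Equation (5) gives $\bar\varepsilon_b=\varepsilon_a$, and hence $T_{ab}=T_{ba}^*$. By (B) and Eq. (11),

$$
(\mathcal K-\varepsilon_a)v_a=T_{ba}v_b+R_a,\qquad(\mathcal K-\varepsilon_a)v_b=T_{ba}^*v_a+R_b, \tag{12}
$$

with remainders $O(e^{-5S/4}+\delta^{-3}e^{-2(1-\eta)S})$. These are $o(\Omega_\ell)$, because $\ell\alpha<1/4$ and $(\ell+3)\alpha<1$.

It remains to remove the compression. Weight harmonic $j$ by $(\delta d^3)^{-|j|}$. The conjugated drive still has norm $O(1/d)$, so the resolvent formula for $P$ shows that $P$ is bounded in the weighted norm. Harmonic $j$ of $v_a$ and $v_b$ is therefore $O((\delta d^3)^{|j|-\ell})$. The terms discarded by the compression are $O((\delta d^3)^{\Lambda+1-\ell})=O(e^{-2S})$.

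Thus Eq. (12) holds for $H(t)-i\partial_t$ itself. At all times $v_a$ and $v_b$ equal $a$ and $b$, up to phases and errors $o(1)$. In Duhamel's formula the remainders accumulate to $o(1)$ for $t\le C/\Omega_\ell$. This gives Eq. (6) with Rabi frequency $2|T_{ba}|$.

### C. The coupling

Let $f_L(x,t)$ and $f_R(x,t)$ be the overlap functions (2) of the dressed states. The surviving term of $T_{ba}$ is

$$
T_{ba}=\overline{e^{i\ell\omega t}\;\tfrac12\int\chi'\,\big(f_L\,\partial_xf_R^*-f_R^*\,\partial_xf_L\big)\,dx}+O(e^{-5S/4}). \tag{13}
$$

The bar is a time average, and the integral covers $2d/3\le y\le3d/4$. Counting the assignments supplies exactly the square roots in Eq. (2).

The time average vanishes below order $\delta^\ell$. Higher orders contribute $O(\delta^{\ell+1}d^Ce^{-(1-\eta)S})=o(\Omega_\ell)$. At order $\delta^\ell$, only the highest harmonic of each factor enters. Write these terms of $f_L$ as $(i\delta/2)^je^{-ij\omega t}f_j(y)$, and put

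$$
I(\tau)=s^{-1/2}\int_{-\infty}^{\tau}w_1\,e^{-\omega\tau'}d\tau' .
$$

Appendix A proves that, uniformly on $\beta d\le y\le3d/4$ for any fixed $\beta>0$,

$$
f_j=(16s)^{\mu_L/4}s^{j/2}\,p^{-1/2}e^{-\phi+(\mu_L+j\omega)\tau}\Big[A_L\frac{(-I)^j}{j!}+o(1)\Big], \tag{14}
$$

and that $-f_j'/p$ has the same asymptotic form.

The formula for $f_R^*$ follows from $y\to d-y$, $\tau\to-\tau$ and $\omega\to-\omega$. It contains $I(\infty)-I(\tau)$ in place of $I(\tau)$. Since $\mu_R-\mu_L-\ell\omega\to0$, the exponentials in $\tau$ cancel in each product. The binomial theorem and $\int\chi'=-1$ then give

$$
T_{ba}=-A_LA_R\,(16s)^{(\mu_L+\mu_R)/4}e^{-S}\,\frac{[-i\delta\sqrt s\,I(\infty)/2]^\ell}{\ell!}\,[1+o(1)]. \tag{15}
$$

To evaluate $I(\infty)$, set $\theta=\pi y/d=2\arctan e^\tau$, so that $\dot\theta=\operatorname{sech}\tau$. Then

$$
I(\infty)=\int(\pi q+\theta)\,\ddot\theta\,e^{-\omega\tau}d\tau=\int\big[\omega(\pi q+\theta)\dot\theta-\dot\theta^2\big]e^{-\omega\tau}d\tau .
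$$

The integrals of $\dot\theta e^{-\omega\tau}$ and $\dot\theta^2e^{-\omega\tau}$ are $\pi/\cos(\pi\omega/2)$ and $\pi\omega/\sin(\pi\omega/2)$. For the remaining one, substitute $u=e^\tau$ and use $\arctan u=\int_0^1u\,dv/(1+u^2v^2)$:

$$
\int\theta\dot\theta\,e^{-\omega\tau}d\tau=\frac{2\pi}{\sin(\pi\omega/2)}\int_0^1\frac{1-v^\omega}{1-v^2}\,dv=\frac{\pi\big[\psi(\frac{1+\omega}2)-\psi(\frac12)\big]}{\sin(\pi\omega/2)} .
$$

Hence $I(\infty)=F_q(\omega)$ and $2|T_{ba}|=\Omega_\ell[1+o(1)]$. This proves Theorem 1. ∎

As a check, set $\ell=0$ in Eq. (15) for one atom in the lowest band. The result is the known hopping amplitude $(4/\sqrt\pi)s^{3/4}e^{-2\sqrt s}E_R$.

## V. Conclusions and Outlook

We have derived the positions and strengths of drive-assisted resonances between inter- and intra-well modes from the continuum Hamiltonian. The conversion is complete, and the resonances can be tuned to all but countably many post-quench couplings. The interaction enters the rate through two addition energies and two tail coefficients. The drive enters through a single function, whose zero suppresses the coupling on a selected bond.

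The results are asymptotic. The drive is exponentially weak in $\sqrt s$, though much stronger than the tunneling, and its frequency lies below the dipole frequency. We claim no quantitative accuracy at the values $s=10$, $\delta=0.03$ of Ref. [5], and no one-to-one assignment of the five features seen there. Outside cases (i) and (ii), isolation remains a hypothesis. Natural next steps are stronger driving and the breathing mode at arbitrary filling.

## Appendix A: Tails of the overlap functions

**Proof of Eq. (14).** Drop the index $L$. Project the Floquet equation of $\Psi(t)$ on $\Phi(t)$. This gives a one-body Floquet equation for $f$, with quasi-energy $\varepsilon(\Psi)-\varepsilon(\Phi)$ and right side

$$
-g(n-1)\sqrt n\int\Phi^*(x,\mathbf x'',t)\,\Psi(x,x,\mathbf x'',t)\,d\mathbf x''.
$$

Three coordinates equal $x$ in this source, so it decays rapidly. With $h=-\frac12\partial_y^2+V$, the highest harmonics satisfy

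$$
(h-\mu-j\omega)f_j=-\rho_j,\qquad\rho_j=\sum_{i=1}^jw_if_{j-i}+\sigma_j .
$$

Equation (9) and the trace inequality give $\|e^{5\phi/2}\sigma_j\|\le Cd^j$ and $|f_j|\le Cd^j$.

Fix a large $Y$. On $Y\le y\le4d/5$, the Liouville–Green theorem [20] provides homogeneous solutions

$$
z_\pm=p^{-1/2}e^{\pm[\phi-(\mu+j\omega)\tau]}\,[1+O(y^{-2})],\qquad z_\pm'=\pm p\,z_\pm[1+O(y^{-2})],
$$

with Wronskian $2$. Variation of constants gives

$$
f_j=z_-\Big[c_j-\int_Y^yz_+\rho_j\Big]-z_+\Big[c_j'+\int_y^{4d/5}z_-\rho_j\Big]. \tag{A1}
$$

Put $e_j=(dy)^jy^{\mu-1/2}e^{-\phi}$. Since $p\asymp y$ and $e^\tau\asymp y/d$, we have

$$
z_+z_-\asymp1/y,\qquad e_j/z_-\asymp d^{\,j+\mu+j\omega}\,y^{\,j(1-\omega)} .
$$

We show by induction that $|f_j|\le Ce_j$.

For $j=0$ only $\sigma_0$ is present. Equation (A1) gives $f_0=A_d(16s)^{\mu/4}z_-+O(e^{-2\phi})$ with bounded $A_d$, apart from the $c_0'$ term. The Dirichlet condition at $4d/5$ makes that term $O(e_0)$, and exponentially smaller than $e_0$ for $y\le3d/4$.

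At fixed $y$, let $d\to\infty$. Then $f_0$ tends to the harmonic overlap function, and $(16s)^{\mu/4}z_-$ equals $y^{\mu-1/2}e^{-y^2/2}[1+O(y^{-2})+o(1)]$. Letting $y\to\infty$ afterwards shows that the tail coefficient $A$ exists and that $A_d\to A$. It also shows that $A=0$ would force the harmonic overlap function to be $O(e^{-y^2})$.

For $j\ge1$, the induction hypothesis gives $w_1f_{j-1}=O(e_j)$ and $w_if_{j-i}=O(y^{-2}e_j)$ for $i\ge2$. The terms of Eq. (A1) behave as follows.

- The second integral contributes $O(y^{-2}e_j)$.
- The $c_j'$ term is $O(e_j)$, and exponentially smaller for $y\le3d/4$.
- The bound on $f_j(Y)$ gives $c_j=O(d^{\,j+\mu+j\omega})$. This constant, the source $\sigma_j$ and the terms with $i\ge2$ contribute $O(e_j)$. For $y\asymp d$ they contribute $o(e_j)$, because $\omega<1$.
- The first integral of $w_1f_{j-1}$ contributes $O(e_j)$. For $y\asymp d$, its part from $y'<\beta'd$ contributes at most $C\beta'^{\,j(1-\omega)}e_j$.

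This closes the induction. It also leaves

$$
f_j=-z_-\int_Y^yz_+w_1f_{j-1}+o(e_j)\qquad(\beta d\le y\le3d/4).
$$

Insert Eq. (14) for $f_{j-1}$ on $y'\ge\beta'd$, use $w_1e^{-\omega\tau}dy/p=\sqrt s\,dI$, and let $\beta'\to0$. The result is Eq. (14) for $f_j$. Differentiating Eq. (A1) gives the statement for $f_j'$. The same proof applies to the other well, since $-\omega<1$. ∎

**Positivity for ground states.** Let $\Psi$ and $\Phi$ be positive harmonic ground states. Choose $n-1$ disjoint intervals in $(0,1)$, and let $\zeta(\mathbf x')$ be the product of their lowest Dirichlet sine functions. Put $B(x)=\int\zeta\,\Psi(x,\mathbf x')\,d\mathbf x'$.

For $x>1$ no contact term acts in this integral. Green's formula, with $\Psi>0$ and $\zeta$ having nonpositive outward derivative, gives $B''\le(x^2+C)B$. The function $e^{-0.6x^2}$ obeys the reverse inequality at large $x$. The maximum principle therefore bounds $B$ from below by a positive multiple of $e^{-0.6x^2}$. Since $\Phi$ is bounded below on the support of $\zeta$, the same bound holds for $f$. This excludes $A=0$.

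**Two atoms.** The ground state is [21]

$$
\Psi=\pi^{-1/4}\,\mathcal N\,e^{-(x_1+x_2)^2/4}\,D_\nu(|x_1-x_2|),\qquad E_2=1+\nu ,
$$

where $D_\nu$ is the parabolic cylinder function. The contact condition gives the first formula in Eq. (8). The asymptotic form $D_\nu(z)\sim z^\nu e^{-z^2/4}$ gives $A=\sqrt2\,\mathcal N$. Normalization gives

$$
\mathcal N^{-2}=\sqrt2\int_0^\infty D_\nu^2\,dz=\frac{\sqrt\pi\,\big[\psi(\frac{1-\nu}2)-\psi(-\frac\nu2)\big]}{2\,\Gamma(-\nu)},
$$

and hence the second formula.

## Appendix B: Level shifts

**Anharmonicity.** Near a minimum, $V=y^2/2-\pi^2y^4/(6d^2)+O(y^6/d^4)$. In the harmonic limit the center of mass $X$ separates [22]. With $k$ quanta in it and $n$ atoms,

$$
\langle X^2\rangle=\frac{k+1/2}{n},\qquad\langle X^4\rangle=\frac{3(2k^2+2k+1)}{4n^2}.
$$

Let $\varrho_n=\langle\sum_iy_i^2\rangle/n$ in the ground state. For simple levels, first-order perturbation theory gives the energy of these $k$ quanta as

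$$
k-\frac{\pi^2}{d^2}\Big[k\varrho_n+\frac{k(k-1)}{4n}\Big]+O(d^{-4}). \tag{B1}
$$

The function $\varrho_n(g)$ is analytic. It equals $1/2$ at $g=0$ and tends to $n/2$ as $g\to\infty$.

**Drive.** Cut a dressed state off at $|y|=d/2-1$. By Eq. (9), changing the well beyond this point shifts $\varepsilon$ by $O(e^{-(1/2-\eta)S})=o(\delta^2)$. We may therefore ignore the walls and continue $V$ smoothly to an even confining potential.

At order $\delta^2$, terms linear in $q$ vanish by parity. Let $\omega_r$ be the transition frequencies from the given state, and let $o_r=2\omega_r|\langle r|\sum_iy_i|\Psi\rangle|^2$. The commutator $[H_q,[H_q,\sum_iy_i]]=\sum_iV'(y_i)$ and the sum rules

$$
\sum_ro_r=n,\qquad\sum_ro_r\omega_r^2=\Big\langle\sum_iV''(y_i)\Big\rangle
$$

give the coefficient of $(\delta qd)^2$ as

$$
\frac14\Big\langle\sum_iV''\Big\rangle-\frac14\sum_r\frac{o_r\omega_r^4}{\omega_r^2-\omega^2}=-\frac{\omega^2}{4}\sum_r\frac{o_r\omega_r^2}{\omega_r^2-\omega^2}.
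$$

Expand the last fraction to first order in $\omega_r^2-1$. The remainder is quadratic in $V'-y=O(y^3/d^2)$, and is $O(d^{-4})$ by regularity. Thus the same local state has, in well $q$, the quasi-energy

$$
\varepsilon^{(q)}=\varepsilon^{(0)}-\delta^2q^2\Big[\frac{n\,d^2\omega^2}{4(1-\omega^2)}+\frac{\pi^2\omega^4\,\langle\sum_iy_i^2\rangle}{2(1-\omega^2)^2}\Big]+o(\delta^2). \tag{B2}
$$

Neighboring wells have different $q^2$. Exchanging their contents therefore changes the total quasi-energy by at least a constant times $\delta^2$ in two situations: if their occupations differ, or if they hold single atoms in different levels.

## Appendix C: Isolation of the resonances

Here we prove Theorem 2. The harmonic eigenvalues form nondecreasing branches that are analytic for all real $g$ [23]. The levels of $n$ atoms are $n/2+M$ at $g=0$ and $n^2/2+M$ at $g=\infty$ [16]. We call $M=0,1,\dots$ the number of quanta at that end. Two facts are used.

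- At both ends, the levels $M=0$ and $M=1$ are simple. They belong to the ground branch $E_n$ and the dipole branch $E_n+1$. Every other branch has at least two quanta at both ends.
- For at most two atoms, each branch has the same $M$ at both ends. Branches with different relative states have different slopes at $g=0$ [21].

After Eq. (7) is inserted, every resonance condition becomes a relation between finitely many branches. It holds either identically or on a countable set of couplings. We discard all these countable sets, and also the couplings with $\omega=0$ or $F_q(\omega)=0$. Appendix A gives $A_L\neq0$. Only identities remain, and the branches entering them stay bounded as $g\to\infty$.

A state $c$ in condition (A) now satisfies $E_c-E_b\equiv\lambda(k-\nu_n)$ with $\lambda\in\mathbb Z/\ell$. Put $G_c=\frac12\sum_qn_q^2$. The total numbers of quanta at the two ends are

$$
M^0=k(1+\lambda),\qquad M^\infty=k-(G_c-G_b)+\lambda(k-n+1). \tag{C1}
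$$

We must show that $\lambda=-1$ or $\lambda=0$, and that the local states of $c$ are regular.

**Condition (A), case (i).** A hop from a well with $n_1$ atoms to one with $n_2$ changes $G$ by $n_2-n_1+1$. The chosen hop lowers $G$ by $n-1$. Every other hop from $a$ or $b$ lowers it by at most $n-2$, so $G_c\ge G_b-(n-2)$.

By Eq. (C1), $\lambda$ is an integer and $\lambda\ge-1$. A value $\lambda\ge1$ would give $M^\infty\le1$ and $M^0\ge2$, which is impossible. Hence either $\lambda=-1$, with no quantum and $G_c=G_a$, or $\lambda=0$, with one dipole quantum and $G_c=G_b$.

For regularity, suppose that a branch of $n'$ atoms equals $E_{n'}+j+\lambda(1-\nu_n)$ with $j\in\{0,1\}$. If it has at least two quanta, then $g=0$ gives $\lambda\ge1$, and $g=\infty$ gives at most one quantum, a contradiction. Otherwise it differs from $E_{n'}$ by a constant, so $\lambda=0$ and it is the given state.

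**Condition (A), case (ii).** Up to order, the occupations $(2,1,1)$, $(2,2,0)$, $(3,1,0)$ and $(4,0,0)$ have $G_c-G_b=0,1,2$ and $5$.

For $n=3$, Eq. (C1) gives $M^\infty=2-(G_c-G_b)$. The last pattern is impossible. The first gives $\lambda=0$ and the third gives $\lambda=-1$. The second gives $\lambda=-1/2$, which requires $\nu_3\equiv2\nu_2$. This identity is false: as $g\to-\infty$ one has $E_n\sim-g^2(n^3-n)/24$ [24], so $\nu_3/\nu_2\to3$.

For $n=2$, the last pattern is more than one hop away. The first two give $\lambda=0$ and $\lambda=-1$. For the third, $M^\infty=\lambda\ge0$ and $E_c=\text{const}+(1-\lambda)\nu_2$. Monotonicity forces $\lambda\le1$. Then $M^\infty\le1$, so $M^0=M^\infty$ and $\lambda=-2$, a contradiction.

In both cases, $\lambda=-1$ means that all wells are in their ground states. For $\lambda=0$, the slope at $g=0$ shows that both quanta are center-of-mass quanta.

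Local states of at most two atoms are regular, because their level differences agree at the two ends while $2-\nu_n$ does not. The three-atom ground state occurs only for $n=3$. A branch $E_3+\lambda(2-\nu_3)$ ends with no quanta, so it is the ground branch. This state is therefore regular too.

**Condition (B).** Let $c\ne a,b$ arise from $a$ or $b$ by a hop.

Suppose first that $\lambda=-1$. A hop from $a$ preserves $G$, so it exchanges two neighboring occupations that differ by one. A hop from $b$ must remove the excitation, so it acts on the last bond. This happens only for $n=2$, and gives $a$ with its last two wells exchanged. In both cases Eq. (B2) gives (B).

Now let $\lambda=0$. A hop from $a$ must produce the occupations of $b$. A hop from $b$ exchanges two occupations that differ by one. If all $k$ quanta sit in one singly occupied well, then $c$ is $b$ with two neighboring wells exchanged, and Eq. (B2) again gives (B).

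Otherwise we compare the brackets in Eq. (B1), summed over the wells. For $k=1$ the sum is $1/2$ in $b$ and $\varrho_{n'}$ in $c$, with $n'\ge2$. For $k=2$ it is $3/2$ in $b$, and $1$, $\frac12+\varrho_2$ or $\frac14+2\varrho_2$ in $c$. None of these agrees identically with the value in $b$. After discarding countably many further couplings, the splitting is of order $d^{-2}$. This exceeds both $\delta^3$ and the shifts $O(\delta^2d^2)$ due to the drive. ∎
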